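# A short proof of convergence to equilibrium for recursions driven by Gaussian noise with memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Varvenne proved that a recursion $X_{n+1}=F(X_n,\Delta_{n+1})$ driven by a stationary Gaussian sequence has, under a Lyapunov and a controllability condition, a unique invariant distribution, which is approached in total variation at a polynomial rate. We give a short, self-contained proof. We split off an independent white noise from $\Delta$ at a sparse set of times. Given the rest of the noise, $X$ is a Markov chain, and the ordinary coupling of Markov chains applies. The proof needs fewer hypotheses and gives stretched exponential or exponential rates.

## 1. Setting and results

Let $F:\mathbb R^d\times\mathbb R^d\to\mathbb R^d$ be continuous. Let $(\xi_k)_{k\in\mathbb Z}$ be i.i.d. $\mathcal N(0,I_d)$, and let $(a_k)_{k\ge0}\in\ell^2$ be real with $a_0\neq0$. We study
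$$X_{n+1}=F(X_n,\Delta_{n+1}),\qquad \Delta_n=\sum_{k\ge0}a_k\xi_{n-k}.$$
Let $(b_k)_{k\ge0}$ be the convolution inverse of $a$, and put $a_k=b_k=0$ for $k<0$. Thus
$$\sum_j a_jb_{k-j}=\mathbf 1_{\{k=0\}}\qquad(k\in\mathbb Z).\tag{1}$$

We use the framework of [V] and [H2]. The past of the noise, $\Delta_n^-=(\Delta_{n+k})_{k\le0}$, lies in the product space $\mathcal W=(\mathbb R^d)^{\mathbb Z_-}$. Call its law $\pi$. An *initial distribution* is a law for $(X_0,\Delta_0^-)$, that is, a probability measure $\mu$ on $\mathbb R^d\times\mathcal W$ with second marginal $\pi$. The solution $X^\mu$ is obtained by drawing $X_0$, given $\xi$, from $\mu(\,\cdot\mid\Delta_0^-)$.

The pair $(X_n^\mu,\Delta_n^-)$ is a Markov chain, whose kernel we denote by $\mathcal Q$. An initial distribution $\mu_\star$ is *invariant* if $\mathcal Q\mu_\star=\mu_\star$. With $\|\nu-\nu'\|=\sup_E|\nu(E)-\nu'(E)|$, the distance to equilibrium is
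$$D_n(\mu)=\big\|\mathcal L\big((X^\mu_{n+k})_{k\ge0}\big)-\mathcal L\big((X^{\mu_\star}_k)_{k\ge0}\big)\big\|.$$

The hypotheses on $F$ are those of [V].

**(H1)** There are a continuous $V:\mathbb R^d\to(0,\infty)$ tending to infinity at infinity, $\gamma\in(0,1)$ and $C_1>0$ such that, for all $x,w$,
$$V(F(x,w))\le\gamma V(x)+C_1(1+|w|).$$

**(H2)** For every $K>0$ there are $\tilde K,c_K,C_K>0$ with the following property. For all $x,x',y,y'$ of norm at most $K$, there is a bijection $\Lambda$ of $\mathbb R^d$ that is a $C^1$-diffeomorphism between two open sets of full measure, satisfies $|\Lambda(u)-u|\le C_K$ for all $u$, and satisfies
$$F(x,y+u)=F(x',y'+\Lambda(u)),\qquad|\det J_\Lambda(u)|\ge c_K\qquad\text{for }|u|\le\tilde K.$$

We write $\mu(V)=\int V(x)\,\mu(dx,dw)$.

### What was known

**Theorem A** (Varvenne [V, Theorem 2.1]). *Assume (H1) and (H2).*

*(i) There is an invariant distribution $\mu_\star$.*

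*(ii) Suppose that $a_k=O(k^{-\rho})$, $a_k-a_{k+1}=O(k^{-\rho-1})$ and $b_k=O(k^{-\beta})$, where $\rho,\beta>1/2$ and $\rho+\beta>3/2$. Then $\mu_\star$ is unique, in the sense that all invariant distributions give $X$ the same law. If $\mu(V)<\infty$, then $D_n(\mu)=O(n^{-v+\varepsilon})$ for every $\varepsilon>0$, where*
$$v=\sup_{\frac12\vee(\frac32-\beta)<\alpha<\rho}\min\{1,2(\rho-\alpha)\}\Big(\min\{\alpha,\beta,\alpha+\beta-1\}-\tfrac12\Big).$$

*(iii) Suppose that $a$ and $b$ decay exponentially. Then $\mu_\star$ is unique in the same sense. If $\mu(V)<\infty$, then $D_n(\mu)=O(n^{-p})$ for every $p>0$.*

The proof occupies Sections 3–7 and Appendices E–G of [V]. It adapts Hairer's coupling for equations driven by fractional Brownian motion [H1]. We know of no other proof.

Related results need other assumptions. Hairer [H2] gives criteria for uniqueness, without rates. Rásonyi [Ra] obtains an exponential rate when $F(x,w)=f(x)+w$ with $f$ a strict contraction. In continuous time, Panloup and Richard [PR] obtain sub-exponential rates for additive noise and a drift with no repulsive region.

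### What is new

Our main contribution is a much simpler proof of Theorem A. The same proof gives the following stronger statement.

**Theorem 1.** *Assume (H1) and (H2).*

*(a) There is an invariant distribution $\mu_\star$ with $\mu_\star(V)<\infty$.*

*(b) If $b\in\ell^2$, then $\mu_\star$ is the only invariant distribution, and $D_n(\mu)\to0$ for every initial distribution $\mu$.*

*(c) Suppose either that $a,b\in\ell^1$, and put $\theta=1$, or that $|a_k|+|b_k|=O(k^{-s})$ for some $s\in(\frac12,1)$, and put $\theta=2s-1$. Then there are $c,C>0$ such that, for all $\mu$ and $n$,*
$$D_n(\mu)\le C\,(1+\mu(V))\,e^{-cn^\theta}.$$

Theorem 1 contains Theorem A. In case (ii), take any $s\in(\frac12,1)$ with $s\le\min(\rho,\beta)$. Neither $\rho+\beta>3/2$ nor the bound on $a_k-a_{k+1}$ is needed. In case (iii), $a,b\in\ell^1$, so the rate is exponential. This answers the question raised in the remark that follows Theorem 2.1 of [V].

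**Why the proof is simpler.** In [V], two solutions are brought together by altering an innovation $\xi_k$, and this alters the whole future of the noise. One must then keep the solutions together on infinitely many successive intervals, wait after each failure for the memory to fade, and bound moments of the noise conditionally on all past failures. In our coupling, two solutions that meet stay together automatically, so none of these steps occurs. We use no result of [V], and only textbook tools.

The separate ingredients have precedents. Splitting off an i.i.d. component from a sparsely sampled Gaussian process is used for persistence probabilities in [FF]. Markov chains in a random environment are studied under drift and minorization conditions in [GR]. Counting the coupling opportunities is classical for Markov chains [Ro].

## 2. Two lemmas

For $h\in\ell^2$, put $r_h(k)=\sum_i h_ih_{i+k}$. In Sections 2 and 3 we assume (H1), (H2) and $b\in\ell^2$, and we fix $M>0$. Call a finite set $T$ of positive integers *$M$-sparse* if both matrices
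$$\big(r_a(t-t')\big)_{t,t'\in T}\qquad\text{and}\qquad\big(r_b(t-t')\big)_{t,t'\in T}$$
have operator norm at most $M$. The first is the covariance matrix of each of the $d$ independent coordinates of $(\Delta_t)_{t\in T}$. The second controls how much white noise $\Delta$ contains on $T$.

**Lemma 2 (splitting).** *Let $T$ be $M$-sparse, and let $\mu,\mu'$ be initial distributions. One can realize $\xi$ and the initial values $X_0,X_0'$ of $X^\mu,X^{\mu'}$ on one probability space so that*
$$\Delta_k=Y_k+Z_k\quad(k\in T),\qquad\Delta_k=Y_k\quad(k\notin T).$$
*Here $Y=(Y_k)_{k\in\mathbb Z}$ is centred Gaussian, and $(Z_t)_{t\in T}$ is an i.i.d. $\mathcal N(0,M^{-1}I_d)$ family independent of $(X_0,X_0',Y)$.*

*Proof.* First draw $(\xi_k)_{k\le0}$. Then draw $X_0$ and $X_0'$ from $\mu(\,\cdot\mid\Delta_0^-)$ and $\mu'(\,\cdot\mid\Delta_0^-)$. It remains to construct an i.i.d. $\mathcal N(0,I_d)$ sequence $(\xi_k)_{k\ge1}$ independent of these variables.

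Define $B:\mathbb R^T\to\ell^2(\{1,2,\dots\})$ by $(Bz)_k=\sum_{t\in T}b_{k-t}z_t$. Then $B^*B=(r_b(t-t'))_{t,t'\in T}$, so $\|B\|^2\le M$. Hence $I-M^{-1}BB^*$ is positive semidefinite. Let $(\eta_k)_{k\ge1}$ be a centred Gaussian sequence in $\mathbb R^d$ whose $d$ coordinates are independent, each with this covariance. Take $\eta$ and $Z$ independent of each other and of the variables already drawn, and set
$$\xi_k=\eta_k+\sum_{t\in T}b_{k-t}Z_t\qquad(k\ge1).\tag{2}$$
Each coordinate of this sequence has covariance $(I-M^{-1}BB^*)+M^{-1}BB^*=I$, as required.

Put $\eta_k=\xi_k$ for $k\le0$, so that (2) holds for all $k\in\mathbb Z$. Let $Y_k=\sum_{j\ge0}a_j\eta_{k-j}$. Convolving (2) with $a$ and using (1) gives $\Delta_k=Y_k+\sum_{t\in T}\mathbf 1_{\{k=t\}}Z_t$. ∎

Let $P_y(x,\cdot)$ be the law of $F(x,y+Z)$, where $Z\sim\mathcal N(0,M^{-1}I_d)$.

**Lemma 3 (overlap).** *For every $R>0$ there is $\delta\in(0,1)$ such that*
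$$\|P_y(x,\cdot)-P_y(x',\cdot)\|\le1-\delta\qquad\text{whenever }V(x)+V(x')+|y|\le R.$$

*Proof.* Such $x,x',y$ have norm at most some $K=K(R)$. Take $\Lambda$ from (H2) with $y'=y$. Let $\varphi$ be the density of $Z$, and let $\varphi_0>0$ be its minimum on the ball of radius $\tilde K+C_K$. For a Borel set $E$, the change of variables $z=\Lambda(u)$ gives
$$
\begin{aligned}
P_y(x',E)&\ge\int_{|u|\le\tilde K}\mathbf 1_E\big(F(x',y+\Lambda(u))\big)\,\varphi(\Lambda(u))\,|\det J_\Lambda(u)|\,du\\
&\ge c_K\varphi_0\int_{|u|\le\tilde K}\mathbf 1_E\big(F(x,y+u)\big)\,du.
\end{aligned}
$$
Also, $P_y(x,E)$ is at least $\varphi_0$ times the last integral. So both laws dominate a common measure of mass $\delta=\min(1,c_K)\,\varphi_0\,\mathrm{Leb}\{|u|\le\tilde K\}$. ∎

## 3. The coupling

**Proposition 4.** *There is $c>0$, depending only on $M$, $d$ and the data in (H1) and (H2), with the following property. If $\{n+1,\dots,2n\}$ contains an $M$-sparse set $T$ with $m$ elements, then for all initial distributions $\mu,\mu'$,*
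$$
\big\|\mathcal L\big((X^\mu_k,\Delta_k)_{k>2n}\big)-\mathcal L\big((X^{\mu'}_k,\Delta_k)_{k>2n}\big)\big\|
\le4e^{-cm}+\mu(V>\gamma^{-n})+\mu'(V>\gamma^{-n}).\tag{3}
$$

*Proof.* **Step 1: construction.** Apply Lemma 2 and condition on $(X_0,X_0',Y)$. Both solutions are then Markov chains with the same transitions. At a time $k\notin T$, the state $x$ moves to $F(x,Y_k)$. At a time $k\in T$, it moves according to $P_{Y_k}(x,\cdot)$.

Run two such chains $X,X'$ from $X_0,X_0'$, using the maximal coupling of the two transition laws at each time in $T$. (The maximal coupling of $\nu$ and $\nu'$ puts $\nu\wedge\nu'$ on the diagonal and couples the remainders independently. Its coordinates differ with probability $\|\nu-\nu'\|$, and on $\mathbb R^d$ it depends measurably on $(\nu,\nu')$.)

Then $(X,Y)$ has the law of $(X^\mu,Y)$, and $(X',Y)$ has the law of $(X^{\mu'},Y)$. Once $X$ and $X'$ meet, they stay equal. Since $\Delta_k=Y_k$ for $k>2n$, the left side of (3) is at most $\mathbb P(X_{2n}\ne X'_{2n})$.

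**Step 2: half of the times in $T$ are good.** Let $G=(G_t)_{t\in T}$ be a centred Gaussian vector in $(\mathbb R^d)^T$ with covariance at most $MI$. The sum $\sum_t|G_t|$ is at most the largest value of $\langle\epsilon,G\rangle$ over sign vectors $\epsilon\in\{\pm1\}^{dm}$. Hence
$$\mathbb E\exp\Big(\sum_{t\in T}|G_t|\Big)\le\sum_{\epsilon}\mathbb E\,e^{\langle\epsilon,G\rangle}\le e^{Am},\qquad A=d(\log2+M/2).\tag{4}$$
By stationarity, (4) applies to $(\Delta_{t-i})_{t\in T}$ for every $i$. It also applies to $(Y_t)_{t\in T}$, whose covariance is that of $(\Delta_t)_{t\in T}$ minus $M^{-1}I$.

By convexity of the exponential, the weighted average
$$U=\sum_{i\ge0}(1-\gamma)\gamma^i\sum_{t\in T}|\Delta_{t-1-i}|$$
also satisfies $\mathbb Ee^U\le e^{Am}$. Markov's inequality gives
$$\mathbb P\big(U>(A+1)m\big)\le e^{-m},\qquad\mathbb P\Big(\sum_{t\in T}|Y_t|>(A+1)m\Big)\le e^{-m}.\tag{5}$$

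Iterating (H1), and using $t-1\ge n$ for $t\in T$, we get
$$\sum_{t\in T}V(X^\mu_{t-1})\le m\gamma^nV(X_0)+\frac{C_1}{1-\gamma}(m+U).$$
Put $A'=1+C_1(A+2)/(1-\gamma)$. Since $X$ has the law of $X^\mu$,
$$\mathbb P\Big(\sum_{t\in T}V(X_{t-1})>A'm\Big)\le e^{-m}+\mu(V>\gamma^{-n}).\tag{6}$$
The same holds for $X'$ and $\mu'$.

Let $R=2(2A'+A+1)$. Call $t\in T$ *good* if
$$V(X_{t-1})+V(X'_{t-1})+|Y_t|\le R,$$
and let $N_k$ be the number of good times up to and including $k$. If $N_{2n}<m/2$, then the sum of the left side over $t\in T$ exceeds $Rm/2=(2A'+A+1)m$. So (5) and (6) give
$$\mathbb P(N_{2n}<m/2)\le3e^{-m}+\mu(V>\gamma^{-n})+\mu'(V>\gamma^{-n}).\tag{7}$$

**Step 3: each good time is a chance to meet.** Let $\mathcal F_k$ be generated by the whole sequence $Y$ and by $(X_j,X_j')_{0\le j\le k}$. The event that $t$ is good belongs to $\mathcal F_{t-1}$. On this event, Lemma 3 gives $\mathbb P(X_t\ne X_t'\mid\mathcal F_{t-1})\le1-\delta$. Since the chains never separate after meeting,
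$$(1-\delta)^{-N_k}\,\mathbf 1_{\{X_k\ne X_k'\}}$$
is a supermartingale, with initial value at most $1$. Therefore
$$\mathbb P\big(X_{2n}\ne X'_{2n},\ N_{2n}\ge m/2\big)\le(1-\delta)^{m/2}.$$
Adding (7) proves (3), with $c=\min\{1,-\frac12\log(1-\delta)\}$. ∎

## 4. Proof of Theorem 1

### Part (a)

This is the Krylov–Bogoliubov argument. As in [H2], the fixed noise marginal takes the place of a Feller property.

Start from $X_0=0$, and let $\nu_n$ be the average of the laws of $(X_k,\Delta_k^-)$ over $0\le k<n$. By (H1),
$$\mathbb EV(X_{k+1})\le\gamma\,\mathbb EV(X_k)+C_1(1+\mathbb E|\Delta_0|),$$
so $\sup_n\nu_n(V)<\infty$. Every $\nu_n$ has second marginal $\pi$. Hence $(\nu_n)$ is tight, and a subsequence converges weakly to an initial distribution $\mu_\star$ with $\mu_\star(V)<\infty$.

Let $g$ be continuous on $\mathbb R^d\times\mathcal W$ with $|g|\le1$. Then $|\nu_n(\mathcal Qg)-\nu_n(g)|\le2/n$. So $\mu_\star$ is invariant provided that $\nu_n(\mathcal Qg)\to\mu_\star(\mathcal Qg)$ along the subsequence.

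Since $\Delta$ is Gaussian, $\Delta_1=p(\Delta_0^-)+\zeta$ with $p$ Borel and $\zeta$ independent of $\Delta_0^-$. Writing $w\sqcup z$ for the past $w$ followed by $z$, we have
$$\mathcal Qg(x,w)=\mathbb E\,g\big(F(x,p(w)+\zeta),\ w\sqcup(p(w)+\zeta)\big).$$
By Lusin's theorem, $p$ agrees with a continuous function on $\mathcal W$ outside a set of $\pi$-measure at most $\varepsilon$. Replacing $p$ by that function makes $\mathcal Qg$ continuous, and changes its integral against any initial distribution by at most $2\varepsilon$. As $\varepsilon>0$ is arbitrary, the convergence follows.

### Choice of the sparse set

Assume from now on that $b\in\ell^2$, and put $r=|r_a|+|r_b|$. For $1\le m\le n$, let
$$L=\lfloor n/m\rfloor,\qquad T=\{n+L,\,n+2L,\dots,n+mL\}\subset\{n+1,\dots,2n\}.$$
The norm of a symmetric matrix is at most its largest absolute row sum. So $T$ is $M$-sparse as soon as
$$r(0)+2\sum_{j=1}^m r(jL)\le M.\tag{8}$$

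### Part (b)

By Cauchy–Schwarz, $r(k)\to0$ as $k\to\infty$. Take $M=r(0)+1$. For each fixed $m$, (8) holds for all large $n$. Letting $n\to\infty$ and then $m\to\infty$ shows that the left side of (3) tends to $0$, for all $\mu$ and $\mu'$.

Take $\mu'=\mu_\star$. Since $X^{\mu_\star}$ is stationary, the left side of (3) is at least $D_k(\mu)$ for every $k>2n$. Hence $D_k(\mu)\to0$.

Suppose that $\mu$ is also invariant, and fix $j\geq0$. For every $k$, the law of $(X^\mu_k,\Delta_{k-j},\dots,\Delta_k)$ is the corresponding finite-dimensional marginal of $\mu$, and likewise for $\mu_\star$. Taking $k=2n+j+1$ and $n\to\infty$ shows that these marginals agree. Thus $\mu=\mu_\star$.

### Part (c)

Take $m=\lceil n^\theta\rceil\le n$. We check that (8) holds with $M$ independent of $n$.

If $a,b\in\ell^1$, the left side of (8) is at most $\sum_{k\in\mathbb Z}r(k)\le\|a\|_1^2+\|b\|_1^2$.

In the other case, there are constants $C_2,C_3$ such that, for $k\ge1$,
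$$r(k)\le C_2\int_0^\infty x^{-s}(x+k)^{-s}\,dx=C_3k^{-\theta}.$$
The integral converges because $\frac12<s<1$. Since $mL\ge n/2$ and $m\le2n^\theta$,
$$\sum_{j=1}^m r(jL)\le\frac{C_3}{1-\theta}\,m\,(mL)^{-\theta}\le\frac{4C_3}{1-\theta}.$$

In both cases, (3) and Markov's inequality give
$$D_k(\mu)\le4e^{-cn^\theta}+\gamma^n\big(\mu(V)+\mu_\star(V)\big)\qquad(n\ge1,\ k>2n).$$
Taking $n=\lfloor(k-1)/2\rfloor$ for $k\ge3$ and adjusting the constants proves (c). This completes the proof of Theorem 1, and hence of Theorem A. ∎

## 5. Two remarks on fractional noise

Neither remark is needed for the proof above.

**Fractional Gaussian noise.** Let $\Delta$ be the increments of a fractional Brownian motion with Hurst index $H\ne\frac12$, written in their Wold representation. In this setting [V] gives a polynomial rate with exponent at most $1/8$ for $H<\frac12$. Its rate for $H>\frac12$ depends on a conjecture about $b$. We show that the bound in Theorem 1(c) holds with
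$$\theta=\min(2H,\,2-2H).$$

The function $\hat a(z)=\sum a_kz^k$ is outer, as in every Wold representation. Its squared modulus $|\hat a(e^{i\lambda})|^2$ is proportional to the spectral density, which lies between two positive multiples of $|\lambda|^{1-2H}$ on $[-\pi,\pi]$ by [B, (2.17)]. So $1/\hat a$ is outer and square integrable on the circle, and hence $b\in\ell^2$.

By Parseval's identity, the two matrices in the definition of sparseness have the quadratic forms
$$\frac1{2\pi}\int_{-\pi}^{\pi}\Big|\sum_{t\in T}z_te^{it\lambda}\Big|^2\,|\hat a(e^{i\lambda})|^{\pm2}\,d\lambda .$$
Both weights are at most a constant times $|\hat h(e^{i\lambda})|^2$, where $\hat h(z)=(1-z)^{(\theta-1)/2}$. The Taylor coefficients $h_k$ of $\hat h$ are $O(k^{-s})$ with $s=(1+\theta)/2$. The computation in part (c), applied to $r_h$, shows that the same sets $T$ are $M$-sparse for a fixed $M$. The bound follows as before.

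**A lower bound.** Proposition 4 uses only the measurability of $F$. In that generality, the exponent $2H$ is optimal for $H<\frac12$. Take $d=1$ and let $F(x,w)$ be the fractional part of $x+w$. Then (H1) holds with $V(x)=1+|x|$, and (H2) holds with $\Lambda$ a translation. Since $\Delta_1+\dots+\Delta_n$ has variance $n^{2H}$, the solution started at $x$ satisfies
$$\mathbb E\cos(2\pi X_n)=\cos(2\pi x)\,e^{-2\pi^2n^{2H}}.$$
The laws of $X_n$ for $x=0$ and $x=\frac12$ are therefore at distance at least $e^{-2\pi^2n^{2H}}$. We do not claim optimality for continuous $F$ or for $H>\frac12$.
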